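# Global regularity in curved thin domains up to the critical Reynolds number

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the three-dimensional Navier–Stokes equations with Navier slip in a layer of variable thickness of order $\varepsilon$ around an arbitrary closed surface. For data of comparable size throughout the layer, global regularity was known up to Reynolds number $\varepsilon^{-1/2}$, and up to $\varepsilon^{-1}$ for flat layers. We prove it up to $\varepsilon^{-2}|\log\varepsilon|^{-31}$, with bounds uniform in time. For every $q\in[2,\infty)$ we also prove global regularity, without logarithmic loss, under the scale-invariant condition $\|u_0\|_{W^{1,q}}\le c_q\varepsilon^{3/q-2}$. Both theorems allow forces, and the recent forced blowup theorem shows that their powers of $\varepsilon$ are optimal. Finally, we justify the thin-film limit throughout the new range, including the inviscid limit.

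## 1. Introduction

### 1.1. Setting

Let $\Gamma\subset\mathbb R^3$ be a smooth closed connected surface with unit normal $n$. Let $g_0,g_1\in C^\infty(\Gamma)$ satisfy $g=g_1-g_0>0$, and set
$$\Omega=\{y+rn(y):\ y\in\Gamma,\ \varepsilon g_0(y)<r<\varepsilon g_1(y)\}.$$
We study
$$\partial_tu+u\cdot\nabla u-\nu\Delta u+\nabla P=f,\qquad \operatorname{div}u=0,\qquad u(0)=u_0,$$
with the boundary conditions
$$u\cdot n_\Omega=0,\qquad 2\nu\,(D(u)n_\Omega)_{\tan}+\gamma u=0.$$
Here $D(u)$ is the symmetric gradient and $n_\Omega$ is the outer normal. The friction $\gamma$ takes constant values $\gamma^0,\gamma^1\in[0,C_0\nu\varepsilon]$ on the two walls. The proofs also apply to $\Gamma=\mathbb T^2\times\{0\}\subset\mathbb T^2\times\mathbb R$.

Except in Theorem D we take $\nu=1$, by the substitution $u=\nu\hat u(x,\nu t)$. The size of $u$ is then the Reynolds number $\mathrm{Re}$.

We assume that $u_0$ and $f$ are smooth, and that $u_0$ is solenoidal and satisfies the boundary conditions. We use the standard local theory ([M, §8], [S]). There is a unique maximal strong solution on an interval $[0,T^*)$. It is continuous with values in every $W^{2,q}$, $q<\infty$, and smooth for $t>0$. If $T^*<\infty$, its $H^1$ norm is unbounded.

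### 1.2. Previous results

Since Raugel and Sell [RS], the central question has been how large the data in a thin domain can be while the solution stays regular. After the work of Temam and Ziane [TZ], the best results known to me are the following. Here $M$ is the average across the layer.

* **Flat layer, free slip.** Iftimie and Raugel [IR, Theorem 1.3, Remark 1.4] require $\|Mu_0\|_{H^1(\Omega)}\le c\varepsilon^{-1/2}$, with the remainder small in $H^{1/2}$. They also allow larger two-dimensional parts if the remainder is exponentially small.
* **Periodic layer.** The size $\varepsilon^{-1/2}|\log\varepsilon|^{-3/2}$ in $H^1$ is reached in [KZ, Z].
* **Curved layer.** Extending [IRS, HS, H], Miura [M] requires
$$\|u_0\|_{H^1(\Omega)}+\|(Mu_0)_{\tan}\|_{L^2(\Gamma)}\le c\varepsilon^{-1/2},\tag{1.1}$$
and similar bounds on $f$. He also needs one of three hypotheses, (A1)–(A3), on the friction and the Killing fields of $\Gamma$. He derives the limit equations on $\Gamma$ at fixed viscosity.

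If $u_0$ and $\nabla u_0$ have size $\mathrm{Re}$ throughout $\Omega$, then $\|u_0\|_{H^1(\Omega)}\approx\varepsilon^{1/2}\mathrm{Re}$. So these results reach $\mathrm{Re}\approx\varepsilon^{-1}$ in flat layers and $\mathrm{Re}\approx\varepsilon^{-1/2}$ in curved ones.

The natural threshold is much higher. Diffusion across the layer acts at rate $\varepsilon^{-2}$, while vortex stretching acts at rate $\mathrm{Re}$. This balance also governs the onset of three-dimensionality in simulations of thin layers [BA].

### 1.3. New results

We use **averaged** norms, and fix the notation
$$\langle h\rangle=|\Omega|^{-1}\int_\Omega h,\qquad \|h\|_q=\langle|h|^q\rangle^{1/q},\qquad p=\log(1/\varepsilon),\qquad \tau=\varepsilon^2p^2,$$
$$\omega=\operatorname{curl}u,\qquad J=|u|+|\nabla u|,\qquad \mathfrak f(t)=\|f(t)\|_\infty+\varepsilon\|\nabla f(t)\|_\infty.$$
Norms written with the domain, such as $L^q(\Omega)$, are not averaged.

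A persistent force can spin up a rigid rotation indefinitely. To exclude this, we use the following condition.

**(E)** Either $\int_0^\infty\|f\|_2\,dt\le U$, or, with $C_1$ independent of $\varepsilon$,
$$\int_\Omega|v|^2\le C_1\Big(2\int_\Omega|D(v)|^2+\int_{\partial\Omega}\gamma|v|^2\Big)$$
for all solenoidal $v\in H^1$ tangent to $\partial\Omega$.

For $f=0$ this is no restriction. The second alternative holds under (A1) or (A2) [M, §5.2]. We use (E) only to obtain $\sup_t\|u(t)\|_2\le CU$ from the energy inequality.

**Theorem A.** *There is $\varepsilon_0>0$, depending only on $\Gamma,g_0,g_1,C_0,C_1$, such that the following holds for $\varepsilon<\varepsilon_0$. Suppose that* (E) *holds and*
$$\|u_0\|_2+\|\operatorname{curl}u_0\|_\infty+\sup_{t\ge0}\Big(\int_t^{t+1}\mathfrak f^2\Big)^{1/2}\le U\le\frac{1}{\varepsilon^2|\log\varepsilon|^{31}}.\tag{1.2}$$
*Then $T^*=\infty$. Moreover $\|J(t)\|_p\le p^{22}U$ for all $t\ge0$, and $\|J(t)\|_\infty\le p^{22}U$ for all $t\ge2\tau$. In* (1.2), *$\|\operatorname{curl}u_0\|_\infty$ may be replaced by the smaller quantity $\|\operatorname{curl}u_0\|_p$.*

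No closeness of the vorticity to that of a two-dimensional flow is assumed. All three components may have size $U$ everywhere and oscillate arbitrarily fast.

**Theorem B.** *For each $q\in[2,\infty)$ there are $c_q,\varepsilon_q>0$ such that the following holds for $\varepsilon<\varepsilon_q$. If $f=0$ for $t\ge\varepsilon^2$ and*
$$\|u_0\|_{W^{1,q}(\Omega)}+\|f\|_{L^2(0,\varepsilon^2;L^q(\Omega))}\le c_q\,\varepsilon^{3/q-2},\tag{1.3}$$
*then $T^*=\infty$.*

For $f=0$, the case $q=2$ already removes from Miura's theorem both the second term of (1.1) and the hypotheses (A1)–(A3). (For $H^1$ data, restart at a small positive time.) His rough persistent forces are not covered by our theorems.

**Theorem C (sharpness).** *There is $C$ such that, for every small $\varepsilon$, there is a smooth force with the following properties. It vanishes for $t\ge\varepsilon^2$, the solution with $u_0=0$ blows up in finite time, and*
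$$\|\mathfrak f\|_{L^2(0,\infty)}+\int_0^\infty\|f\|_2\,dt\le C\varepsilon^{-2},\qquad \|f\|_{L^2(0,\varepsilon^2;L^q(\Omega))}\le C\varepsilon^{3/q-2}\quad(q\ge2).$$

Thus (1.2) is optimal up to the logarithm, and (1.3) is optimal up to the constant. Theorem C is a rescaling of the forced blowup theorem [O, LR], on which nothing else in this paper depends. I do not prove sharpness within the class $f=0$, and the exponent $31$ is not optimized.

For the thin-film limit, let $\Pi=I-n\otimes n$ and let $D_\Gamma v$ be the surface strain tensor. For tangential $v$ and $\nu_0\ge0$ consider
$$\partial_tv+\nabla_vv+\nabla_\Gamma Q=\frac{2\nu_0}{g}\Pi\operatorname{div}_\Gamma(g\Sigma),\qquad \operatorname{div}_\Gamma(gv)=0,\tag{1.4}$$
where $\Sigma=D_\Gamma v+(\operatorname{div}_\Gamma v)\Pi$. After a change of pressure, this is Miura's limit system without force or friction. For $\nu_0=0$ it is the lake equation on $\Gamma$, which is the Euler equation when $g$ is constant. A bar denotes constant extension along the normals of $\Gamma$.

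**Theorem D.** *Let $f=0$ and $\gamma=0$. Fix $U_0>0$ and a smooth solution $v$ of* (1.4) *on $[0,t_*]$. Let $\varepsilon$ be small, let $\varepsilon^2p^{32}\le\nu\le1$, and suppose $\|u_0\|_2+\|\operatorname{curl}u_0\|_\infty\le U_0$. Then $T^*=\infty$, and on $[0,t_*]$*
$$\|u-\bar v\|_2\le C\eta,\qquad \|u-\bar v\|_\infty\le Cp^{15}\eta^{1/3},\qquad \eta:=\|u_0-\bar v(0)\|_2+\varepsilon+\frac{|\nu-\nu_0|}{\sqrt\nu},$$
*with $C$ independent of $\varepsilon$ and $\nu$.*

### 1.4. Method

We replace the usual enstrophy estimate by an $L^p$ estimate for Ertel's potential vorticity $\theta$, written in the flux form of [HM]. The only nonlinear flux is $w\omega$, where $w$ is the velocity across the layer.

Curvature continually drives a secondary flow, so $w$ does not decay. However, $w$ gains *two* factors of $\varepsilon$ when compared with tangential derivatives of $\nabla u$. The key step, Lemma 6, bounds those derivatives by the weighted dissipation of the same $L^p$ functional.

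Several tools come from elsewhere. Tangential derivatives and a corrected vorticity vanishing on the wall are used in [MR], and related corrections appear in [H, M]. Tracking constants for large $p$ goes back to Yudovich [Y]. The unfolding in §2 is a curved version of the periodic extension in [IR]. Section 5 uses a Moser-type iteration.

## 2. Geometry and elliptic estimates

Throughout, $\varepsilon$ is small. Unless stated otherwise, constants in $\lesssim$ depend only on $\Gamma,g_0,g_1,C_0,C_1$. In particular they do not depend on $\varepsilon$, $p$, $q$ or $t$.

Let $d$ be the signed distance to $\Gamma$, and put
$$\phi=(d-\varepsilon\bar g_0)/\bar g,\qquad N=\nabla\phi.$$
Then $\Omega=\{0<\phi<\varepsilon\}$, and $N=\bar n/\bar g+O(\varepsilon)$ in $\Omega$. Let $\Pi_N$ be the projection onto $N^\perp$.

A *coefficient* is a smooth time-independent tensor whose derivatives of each order are bounded uniformly in $\varepsilon$. We write $\mathsf c\,h$ for any linear expression in $h$ with such coefficients.

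We identify vector fields with first-order operators and set
$$T=N/|N|^2,\qquad Z=(Z_1,Z_2,Z_3)=N\times\nabla.$$
Each $Z_j$ is divergence free and tangent to the level sets of $\phi$. So it can be integrated by parts without boundary terms. For any vector field $v$,
$$Z\cdot v=N\cdot\operatorname{curl}v,\qquad v\cdot\nabla=(v\cdot N)T+|N|^{-2}(N\times v)\cdot Z.\tag{2.1}$$

The integral curves of $T$, called *fibres*, join the two walls and have length comparable to $\varepsilon$. If $h$ vanishes somewhere on each fibre, then
$$\|h\|_q\lesssim\varepsilon\|Th\|_q\qquad(1\le q\le\infty).\tag{2.2}$$

**Lemma 1.** *Let $2\le q<\infty$, and let all functions be smooth on $\overline\Omega$.*

(a) *If $v\cdot N=0$ on $\partial\Omega$, then*
$$\|v\|_q+q^{-2}\|\nabla v\|_q\lesssim\|\operatorname{div}v\|_q+\|\operatorname{curl}v\|_q+\|v\|_2.$$

(b) *Suppose $\langle\nabla\psi\cdot\nabla\varphi\rangle=\langle h\cdot\nabla\varphi\rangle$ for all $\varphi$. Then $\|\nabla\psi\|_q\lesssim q^2\|h\|_q$. The same holds if both $\psi$ and the test functions vanish on $\partial\Omega$.*

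(c) *The three-dimensional Sobolev and Gagliardo–Nirenberg inequalities hold for the averaged norms, uniformly in $\varepsilon$. Moreover,*
$$\|h\|_s\lesssim\lambda^{2/s-1}(\|h\|_2+\lambda\|\nabla h\|_2)\qquad(2\le s\le6,\ \varepsilon\le\lambda\le1),\tag{2.3}$$
$$\|h\|_\infty\lesssim\lambda^{-1}\|h\|_2+\lambda\|\nabla h\|_\infty\qquad(\varepsilon\le\lambda\le1),\tag{2.4}$$
$$\|h\|_\infty\lesssim(\varepsilon/\lambda^3)^{1/q}(\|h\|_q+\lambda\|\nabla h\|_q)\qquad(q\ge4,\ 0<\lambda\le\varepsilon).\tag{2.5}$$

*Proof.* Flowing the lower wall along $T$ identifies $\overline\Omega$ with $\Gamma\times[0,\varepsilon]$, with second coordinate $z=\phi$. The Euclidean metric becomes $\mathsf h(y,z)+|N|^{-2}dz^2$, with no cross terms.

Pull this metric back by the folding map $z\mapsto\operatorname{dist}(z,2\varepsilon\mathbb Z)$ to
$$\mathcal M=\Gamma\times\mathbb R/(2k\varepsilon\mathbb Z),\qquad k\in\mathbb N,\quad 1\le2k\varepsilon\le2.$$
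Since there are no cross terms, the resulting metric $\mathsf g$ is uniformly Lipschitz and uniformly equivalent to the product metric. Pullback preserves averaged norms. This proves the first assertion of (c).

Pulled-back functions are $2\varepsilon$-periodic in $z$. Applying Sobolev's inequality on cells of size $\lambda$ in a slab of thickness comparable to $\lambda$, and summing, gives (2.3). Also, a ball of radius $\lambda$ carries at most the fraction $C\max(\lambda,\varepsilon)$ of $\int_{\mathcal M}|h|^q$. Comparison with the mean over such a ball gives (2.4), and Morrey's inequality on it gives (2.5).

For (a), pull back the 1-form dual to $v$ and call it $\alpha$. Its $dz$ component is reflected oddly and vanishes on the folds, so $\alpha\in W^{1,q}(\mathcal M)$. In charts,
$$|d\alpha|\lesssim|\operatorname{curl}v|,\qquad |\mathsf g^{ij}\partial_i\alpha_j|\lesssim|\operatorname{div}v|+|v|.$$
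The constant-coefficient Calderón–Zygmund estimates on $\mathbb R^3$ have constant $O(q)$. Take a partition of unity $\{\chi\}$ of bounded overlap, on balls of radius $c/q$, and freeze the metric on each ball. For small $c$ the freezing error is absorbed, and
$$\|\nabla v\|_q\lesssim q(\|\operatorname{div}v\|_q+\|\operatorname{curl}v\|_q)+q^2\|v\|_q.$$
For $q\le4$, bound $\|v\|_q$ using the case $q=2$ and $H^1\subset L^4$. For $q>4$, use the case $q=4$ and $W^{1,4}\subset L^\infty$. This proves (a).

For (b), reflect $\psi$ evenly in the first case and oddly in the second, and reflect $h$ like $\nabla\psi$. We may assume that $\psi$ has mean zero on $\mathcal M$. In charts, $\operatorname{div}(a\nabla\psi)=\operatorname{div}h'$, with $a$ symmetric and Lipschitz and $|h'|\lesssim|h|$. Hence
$$\operatorname{div}(a\nabla(\chi\psi))=\operatorname{div}(\chi h'+2\psi a\nabla\chi)-h'\cdot\nabla\chi-\psi\operatorname{div}(a\nabla\chi).$$
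Freeze coefficients as before. The last two terms gain a factor of the radius, by Young's convolution inequality. We obtain $\|\nabla\psi\|_q\lesssim q\|h\|_q+q^2\|\psi\|_q$. The last term is bounded by the same two embeddings, starting from $\|\nabla\psi\|_2\le\|h\|_2$ and Poincaré's inequality on $\mathcal M$. ∎

## 3. The vorticity equations

### 3.1. Unknowns

Put $w=N\cdot u$, which vanishes on the walls. We have
$$N\times\omega=2(\nabla w-u\cdot\nabla N)-2D(u)N.$$
Projecting by $\Pi_N$ and using the boundary conditions gives $N\times\omega=Gu$ on $\partial\Omega$, where
$$Gu=-2\Pi_N(u\cdot\nabla N)+|N|\Big(-\gamma^0+\frac{\gamma^0+\gamma^1}{\varepsilon}\,\phi\Big)u.$$
The matrix $G$ is a coefficient, because $\gamma^i\le C_0\varepsilon$. Define
$$\theta=N\cdot\omega=Z\cdot u,\qquad \zeta=N\times\omega-Gu,\qquad v_j=[Z_j,u]=Z_ju+\mathsf c\,u,$$
and $H=J+|\nabla Zu|$. Then $\zeta=0$ on $\partial\Omega$, and
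$$\omega=|N|^{-2}(\theta N-N\times\zeta)+\mathsf c\,u.\tag{3.1}$$
The Lie bracket $v_j$ is divergence free, and $v_j\cdot N=Z_jw$ vanishes on $\partial\Omega$.

By (2.1), $0=\operatorname{div}u=N\cdot Tu+\mathsf c\,Zu$ and $\omega=N\times Tu+\mathsf c\,Zu$. Hence
$$\nabla u=\mathsf c\,Zu+\mathsf c\,\omega,\qquad \nabla w=\mathsf c\,Zu+\mathsf c\,u.\tag{3.2}$$
It follows that
$$|Z\nabla u|+|\nabla\theta|+|Z\zeta|+|\nabla^2w|\lesssim H\lesssim J+\sum_j|\nabla v_j|,\qquad |\operatorname{curl}v_j|\lesssim|Z\theta|+|Z\zeta|+J.\tag{3.3}$$

We also have
$$\omega\cdot\nabla u=\theta\,Tu+|N|^{-2}((N\times\omega)\cdot Z)u,\qquad |N|^2Tu=\nabla w-\zeta+\mathsf c\,u.$$
Since $|\theta|\lesssim\min(|\omega|,|Zu|)$, these identities and (3.2) give
$$|\omega\cdot\nabla u|\lesssim|Zu|\,|\omega|,\qquad |\omega\cdot\nabla u|\lesssim J(|\nabla w|+|\zeta|+|u|).\tag{3.4}$$

Lemma 1(a), applied to $u$ and $v_j$, gives
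$$\|u\|_q+q^{-2}\|J\|_q\lesssim\|\omega\|_q+\|u\|_2\lesssim\|\theta\|_q+\|\zeta\|_q+\|u\|_2,\tag{3.5}$$
$$\|H\|_q\lesssim q^2(\|Z\theta\|_q+\|Z\zeta\|_q+\|J\|_q).\tag{3.6}$$
In (3.5), the term $\|u\|_q$ coming from (3.1) is removed by the two embeddings used in Lemma 1.

Write $\nabla P=\nabla P_1+\nabla P_2$, where $\nabla P_1$ and $\nabla P_2$ are the $L^2$ projections of $-u\cdot\nabla u$ and $f+\Delta u$ onto gradients.

**Lemma 2.** *For $2\le q<\infty$,*
$$\|\nabla P_1\|_q\lesssim q^2\||u|J\|_q,\qquad \|\nabla^2P_1\|_q\lesssim q^2\|J\|_\infty^2,\qquad \|\nabla P_2\|_q\lesssim q^2(\|J\|_q+\|f\|_q).$$

*Proof.* The first bound is Lemma 1(b).

For the second, $\Delta P_1=-\partial_iu_j\partial_ju_i$. On the walls $u\cdot\nabla w=0$, so $N\cdot\nabla P_1=\nabla^2\phi(u,u)$ there. Apply Lemma 1(a) to $\nabla P_1-\nabla^2\phi(u,u)T$.

For the third, $\Delta u=-\operatorname{curl}\omega$. The first term in (3.1) is normal on the walls, so its curl is orthogonal to gradients. Thus $\nabla P_2$ is the projection of $f-\operatorname{curl}(\mathsf c\,u)$, and Lemma 1(b) applies. ∎

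### 3.2. Weak equations

Let $D_t=\partial_t+u\cdot\nabla$. We say that $h$ has *flux* $\Phi$ and *source* $\Psi$ if
$$\langle\varphi D_th+\nabla h\cdot\nabla\varphi\rangle=\langle\Phi\cdot\nabla\varphi+\Psi\varphi\rangle$$
for all test functions $\varphi$. For $\theta$ and $Z\theta$, these are all smooth functions on $\overline\Omega$. For the components of $\zeta$ and $Z\zeta$, they are the smooth functions vanishing on $\partial\Omega$.

A source $\operatorname{div}Y$ may be exchanged for the flux $-Y$ whenever $Y$ is tangent to $\partial\Omega$ or the test functions vanish there. This always applies to $Z_jh=\operatorname{div}(hZ_j)$ and $v_j\cdot\nabla h=\operatorname{div}(hv_j)$.

**Lemma 3.**

(i) *$\theta$ has source zero and flux*
$$F=-w\omega+\mathsf c\,\nabla u+\mathsf c\,u+N\times f.$$

(ii) *$\zeta$ has flux zero and source $S+S'$, where*
$$S=N\times(\omega\cdot\nabla u)+(u\cdot\nabla N)\times\omega-(u\cdot\nabla G)u+G\nabla P_1,$$
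$$S'=\mathsf c\,\nabla\omega+\mathsf c\,\nabla u+\mathsf c\,u+N\times\operatorname{curl}f-Gf+G\nabla P_2.$$

(iii) *If $h$ has flux $\Phi$ and source $\Psi$, then $Z_jh$ has flux $Z_j\Phi+\mathsf c\,\Phi+\mathsf c\,\nabla h$ and source $Z_j\Psi-v_j\cdot\nabla h$.*

*Proof.* The vorticity equation is $(D_t-\Delta)\omega=\omega\cdot\nabla u+\operatorname{curl}f$. Together with $(D_t-\Delta)u=f-\nabla P$, it gives (ii).

Since $\nabla N$ is symmetric, it also gives
$$D_t\theta=\operatorname{div}(w\omega)+Z\cdot(f-\operatorname{curl}\omega).$$
Therefore
$$\langle\varphi D_t\theta\rangle=\langle(-w\omega+N\times f+\operatorname{curl}\omega\times N)\cdot\nabla\varphi\rangle.$$
Now use the identity
$$\operatorname{curl}\omega\times N=-\nabla\theta-\operatorname{curl}(\zeta+Gu)+2\,\omega\cdot\nabla N-\omega\Delta\phi.$$
Since $\zeta=0$ on the walls, $\langle\operatorname{curl}\zeta\cdot\nabla\varphi\rangle=0$. This proves (i).

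For (iii), test the equation for $h$ with $-Z_j\varphi$ and integrate by parts in $Z_j$. Use $[Z_j,D_t]=v_j\cdot\nabla$ and $[Z_j,\nabla]=\mathsf c\,\nabla$. ∎

### 3.3. Two a priori estimates

Let $V$ be a vector whose components are time-dependent multiples of components of $\theta,\zeta,Z\theta,Z\zeta$. Given $q\ge2$ and a constant $K>0$, set
$$R=(K^2+|V|^2)^{1/2},\quad X=\|R\|_q,\quad m=R^{q/2-1},\quad [\![h]\!]=\|mh\|_2,\quad \mathcal D=[\![\nabla V]\!].\tag{3.7}$$
Then $\|\nabla R^{q/2}\|_2\le q\mathcal D$, and Hölder's inequality gives $[\![h]\!]^2\le X^{q-2}\|h\|_q^2$.

**Lemma 4.** *If $V$ has flux $\Phi$ and source $\Psi$, then*
$$X^{q-1}X'+\mathcal D^2\le q[\![\Phi]\!]\mathcal D+\langle m^2\,\Psi\cdot V\rangle.$$

*Proof.* Test the equation for $V_k$ with $m^2V_k$, which is admissible, and sum over $k$. The transport term integrates to zero. Moreover $\nabla V:\nabla(m^2V)\ge m^2|\nabla V|^2$ and $|\nabla(m^2V)|\le qm^2|\nabla V|$. ∎

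**Lemma 5.** *Assume the bound on $\mathfrak f$ in* (1.2). *Let $I=[t-\tau,t]\subset(0,T^*)$, and suppose $\|Zu\|_\infty\le1/\tau$ on $I$. Then*
$$\|\omega(t)\|_\infty\lesssim\varepsilon\|\omega(t-\tau)\|_2+\sup_I(\|\theta\|_\infty+\|u\|_\infty)+pU.$$

*Proof.* By (3.4) and Kato's inequality, $(D_t-\Delta)|\omega|\le C|\omega|/\tau+C\mathfrak f/\varepsilon$. Let $t_0=t-\tau$, and let $\beta$ be the maximum of $|\omega|$ on $\partial\Omega\times I$. By (3.1), $\beta\lesssim\sup_I(\|\theta\|_\infty+\|u\|_\infty)$. The function
$$k(s)=\Big(e^{-C(s-t_0)/\tau}|\omega(s)|-\beta-\frac C\varepsilon\int_{t_0}^s\mathfrak f\Big)_+$$
is a subsolution of $D_t-\Delta$ vanishing on $\partial\Omega$. By (2.2), its $L^2$ norm decays at rate at least $c/\varepsilon^2$.

Nash's estimate [N] gives $\|k(t)\|_\infty\le C\tau^{-3/4}\|k(t-\tau/2)\|_{L^2(\Omega)}$. The constant is uniform, because $k$ extends by zero and a divergence-free drift drops out of the energy identities. Hence
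$$\|k(t)\|_\infty\lesssim\tau^{-3/4}e^{-cp^2/2}\|\omega(t_0)\|_2\le\varepsilon\|\omega(t_0)\|_2.$$
Finally, $\varepsilon^{-1}\int_I\mathfrak f\le\varepsilon^{-1}\sqrt\tau\,U=pU$. ∎

## 4. Proof of Theorem A

We may assume $U>0$. By (E), $\|u(t)\|_2\lesssim U$ on $[0,T^*)$. In this section (3.7) is used with $q=p$.

### 4.1. The initial layer

For $t\le3\tau$, $t<T^*$, take
$$K=pU,\qquad \sigma=p^{-2}\sqrt t\le\varepsilon,\qquad V=(\theta,\zeta,\sigma Z\theta,\sigma Z\zeta).$$
By (3.5), $X(0)\lesssim pU$. This uses only the $L^p$ norm of the initial vorticity.

Let $b=\|u\|_\infty+\|Zu\|_\infty$. From (3.5), (3.6), and (2.5) with $\lambda=\sigma$,
$$\|J\|_p+\sigma\|H\|_p\lesssim p^2X,\qquad b\lesssim p^2(\tau/t)^{1/4}X.\tag{4.1}$$
Here we used $(\varepsilon/\sigma^3)^{1/p}=(p^3/\varepsilon^2)^{1/p}(\tau/t)^{3/(2p)}$ and $\varepsilon^{-1/p}=e$.

By (3.2) and (2.2), $|\nabla w|+|v_j|\lesssim b$ and $|w|\lesssim\varepsilon b$. Put
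$$E_0=(1+b)J+\mathfrak f/\varepsilon+|\nabla P_1|+|\nabla P_2|,\qquad E_1=(1+\varepsilon b)(J+\sigma H)+\varepsilon E_0.$$
Then (3.1) and (3.4) give
$$|S|+|S'|\lesssim|\nabla V|+E_0,\qquad |F|+\sigma|ZF|\lesssim E_1.$$
By Lemma 2 and (4.1),
$$\|E_0\|_p\lesssim p^4(1+b)X+\mathfrak f/\varepsilon,\qquad \|E_1\|_p\lesssim p^4(1+\varepsilon b)X+\mathfrak f.$$

In Lemma 3(iii), exchange all sources for fluxes. The only remaining sources for the last two groups of components of $V$ are then $\sigma'Z\theta$ and $\sigma'Z\zeta$. Since $\sigma\sigma'=p^{-4}/2$, we get
$$|\Phi|\lesssim\varepsilon|\nabla V|+E_1,\qquad |\Psi\cdot V|\lesssim p^{-4}|\nabla V|^2+R(|\nabla V|+E_0).$$
Apply Lemma 4, absorb the gradient terms, and divide by $X^p$. Since $X\ge pU$,
$$(\log X)'\lesssim p^{10}(1+\varepsilon^2b^2)+p^4b+\frac{\mathfrak f^2}{U^2}+\frac{\mathfrak f}{\varepsilon pU}.$$
As long as $X\le p^2U$, (4.1) bounds the time integral of the right side by a constant times
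$$p^{10}\tau+p^{20}(\varepsilon^2U)^2+p^{10}\varepsilon^2U+1\lesssim1.$$
Thus $X\lesssim pU$, which improves the assumption $X\le p^2U$.

By continuity, $X\lesssim pU$ throughout, and $T^*>3\tau$. Now (4.1) gives $b\lesssim p^3U$ on $[\tau,3\tau]$. With Lemma 5 and (3.2), we conclude that
$$\|J\|_p\lesssim p^3U\ \text{ on }[0,3\tau],\qquad \|J\|_\infty\lesssim p^3U\ \text{ on }[2\tau,3\tau].\tag{4.2}$$

### 4.2. The weighted estimate

For $t\ge2\tau$ we change the weights. Set
$$\Lambda=p^{22}U,\qquad K=p^{-3}\Lambda,\qquad \sigma=p^{-2}\varepsilon,\qquad V=(\theta,\varepsilon\zeta,\sigma Z\theta,\sigma Z\zeta).$$
By (1.2),
$$\varepsilon^2\Lambda\le p^{-9}.\tag{4.3}$$
At time $2\tau$ the new $|V|$ is at most the old one, so $X(2\tau)\le2K$.

Suppose that, for some $t_1\in[3\tau,T^*)$,
$$\|J\|_\infty\le\Lambda\quad\text{on }[2\tau,t_1].\tag{4.4}$$
We will improve $\Lambda$ to $\Lambda/2$. By (4.2) and continuity, this proves the theorem.

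Define $H^+=H+\varepsilon^{-1}|\nabla w|+\varepsilon^{-2}|w|$.

**Lemma 6.** *Under* (4.4), $\ [\![H^+]\!]\lesssim p^4\mathcal D+[\![\Lambda]\!]$.

*Proof.* We have $|\nabla m|\le pm|\nabla V|/R$. So if $|h|\le LR$ for a constant $L$, then
$$\|h\nabla m\|_2\le pL\mathcal D.\tag{4.5}$$
If in addition $h$ vanishes somewhere on each fibre, then (2.2) applied to $mh$ gives
$$[\![h]\!]\lesssim\varepsilon\big([\![\nabla h]\!]+pL\mathcal D\big).\tag{4.6}$$

The components of $\sigma Z\zeta$ vanish on the walls and are bounded by $R$. Hence (4.6) gives $[\![Z\zeta]\!]\lesssim p^3\mathcal D$. Clearly $[\![Z\theta]\!]\lesssim\mathcal D$.

Next apply Lemma 1(a), with $q=2$, to the field $mv_j$, which is tangent to the walls. Since $\operatorname{div}v_j=0$ and $|v_j|\lesssim\Lambda\le p^3R$, (4.5) yields
$$[\![\nabla v_j]\!]\lesssim[\![\operatorname{curl}v_j]\!]+p^4\mathcal D+[\![\Lambda]\!].$$
By (3.3), $[\![H]\!]\lesssim p^4\mathcal D+[\![\Lambda]\!]$.

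The function $w$ vanishes at both ends of every fibre. So $Zw$ vanishes on the walls, and $Tw$ vanishes somewhere on each fibre by Rolle's theorem. Both are $O(p^3R)$, with gradients $O(H)$ by (3.3). Therefore (4.6) gives
$$[\![\nabla w]\!]\lesssim\varepsilon([\![H]\!]+p^4\mathcal D).$$
Finally $|w|\lesssim\varepsilon p^3R$, so (4.6) gives $[\![w]\!]\lesssim\varepsilon([\![\nabla w]\!]+\varepsilon p^4\mathcal D)$. ∎

### 4.3. The differential inequality

Put
$$E=\Lambda+\mathfrak f+\varepsilon|\nabla P_2|+\varepsilon^2(|\nabla P_1|+|\nabla^2P_1|).$$
Lemma 2 and (4.3) give $\|E\|_p\lesssim\Lambda+\mathfrak f$. Using (3.1), (3.3), (4.3), (4.4) and $|w|\lesssim\varepsilon\Lambda$, we have
$$
\begin{aligned}
|F|+\varepsilon|ZF|&\lesssim\Lambda|w|+\varepsilon\Lambda|\nabla w|+\varepsilon(|w|+1)H+E\lesssim p^{-9}H^++E,\\
\varepsilon^2|S|&\lesssim E,\\
\varepsilon^2|ZS|&\lesssim p^{-9}H+E,\\
\varepsilon|S'|&\lesssim|\nabla V|+E.
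\end{aligned}\tag{4.7}
$$

Lemma 3 gives the following fluxes and sources.

* $\theta$ has flux $F$ and no source.
* $\varepsilon\zeta$ has no flux and source $\varepsilon(S+S')$. Note that $|\varepsilon\zeta|\lesssim\varepsilon\Lambda$.
* $\sigma Z_j\theta$ has flux $\sigma(Z_jF+\mathsf c\,F+\mathsf c\,\nabla\theta)$ and source $-\sigma v_j\cdot\nabla\theta=O(\sigma\Lambda H)$.
* For $\sigma Z_j\zeta$, use (2.1) and $v_j\cdot N=Z_jw$ to write, componentwise,
$$v_j\cdot\nabla\zeta=\operatorname{div}\big(\zeta\,(Z_jw)\,T\big)+O(\Lambda H).$$
Exchange this divergence and $Z_jS'$ for fluxes. The flux is then $O\big(\sigma(|S'|+|\nabla\zeta|+\Lambda|\nabla w|)\big)$, and the source is $\sigma Z_jS+O(\sigma\Lambda H)$.

The last two groups of components are $O(\sigma H)$, and $\sigma|\nabla\zeta|\le p^{-2}|\nabla V|$. With (4.7), this gives
$$|\Phi|\lesssim p^{-2}|\nabla V|+p^{-9}H^++E,\qquad |\Psi\cdot V|\lesssim p^{-9}H^2+E(H+E+|\nabla V|).$$
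Lemmas 4 and 6 now yield
$$X^{p-1}X'+\mathcal D^2\le C\big(p^{-1}\mathcal D^2+p^4[\![E]\!]\mathcal D+[\![E]\!]^2\big)\le\tfrac12\mathcal D^2+C'p^8[\![E]\!]^2.$$
Since $[\![E]\!]^2\lesssim X^{p-2}(\Lambda^2+\mathfrak f^2)$ and $\Lambda=p^3K$,
$$(X^2)'+X^{2-p}\mathcal D^2\lesssim p^{14}K^2+p^8\mathfrak f^2.\tag{4.8}$$

### 4.4. Damping and conclusion

We turn the dissipation into damping using only the energy bound. By (2.4) with $\lambda=p^{-11}$,
$$\|u\|_\infty\lesssim p^{11}U=p^{-8}K.$$
Since $\theta=Z\cdot u$, integration by parts gives
$$[\![\theta]\!]^2=-\langle u\cdot Z(m^2\theta)\rangle\lesssim p\|u\|_\infty[\![1]\!]\mathcal D\lesssim p^{-7}K[\![1]\!]\mathcal D.$$
The other components of $V$ are $O(\varepsilon H)$. By Lemma 6 and $[\![1]\!]^2\le X^{p-2}$,
$$X^p=K^2[\![1]\!]^2+[\![V]\!]^2\le p^{-14}\mathcal D^2+CK^2X^{p-2}.$$
Inserting this in (4.8) gives
$$(X^2)'+p^{14}X^2\lesssim p^{14}K^2+p^8\mathfrak f^2.$$
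Gronwall's inequality and (1.2) imply $X^2\lesssim K^2+p^8U^2\lesssim K^2$ on $[2\tau,t_1]$. The constant does not depend on $t_1$.

By (3.6), $\varepsilon^2\|H\|_p\lesssim\varepsilon^2p^2(K/\sigma+\Lambda)\lesssim K$. Inequality (2.5) with $q=p$ and $\lambda=\varepsilon^2$ reads
$$\|h\|_\infty\lesssim\|h\|_p+\varepsilon^2\|\nabla h\|_p.\tag{4.9}$$
Hence $\|\theta\|_\infty\lesssim K$ on $[2\tau,t_1]$.

Since $\tau\Lambda\le p^{-7}$, Lemma 5 gives $\|\omega\|_\infty\lesssim K$ on $[3\tau,t_1]$. On that interval, (3.5) gives $\|J\|_p\lesssim p^2K$, and then (4.9) gives $\|Zu\|_\infty\lesssim p^2K$. By (3.2),
$$\|J\|_\infty\le Cp^2K=C\Lambda/p\le\Lambda/2.$$
On $[2\tau,3\tau]$ the same bound follows from (4.2). This improves (4.4) and proves Theorem A. ∎

## 5. Proof of Theorem B

We show that the solution enters the range of Theorem A after a short time.

Let $q_0$ be the exponent in the theorem, and set $K=c\varepsilon^{2/q_0-2}$ with $c$ small. If $c_{q_0}$ is small enough, (1.3) gives
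$$\|J(0)\|_{q_0}+\Big(\int_0^\infty\|f\|_{q_0}^2\,dt\Big)^{1/2}\le K.$$
The energy inequality gives $\|u(t)\|_2\le K$. Use (3.7) with $V=(\theta,\zeta)$ and this $K$, and write
$$X_q=\|R\|_q,\qquad \mu_q=\varepsilon^{2-2/q}X_q.$$
Then $\mu_{q_0}(0)\lesssim c$, and $\|J\|_q\lesssim q^2X_q$ by (3.5).

**Lemma 7 (smoothing).** *There is $c_0>0$ with the following property. Let $2\le q\le p$, let $f=0$ for $t\ge t_0$, and suppose $\mu_q(t_0)\le c_0q^{-6}$. Then $T^*>t_0+2\varepsilon^2$, and*
$$\mu_{3q}(t_1)\le(Cq)^{2/q}\mu_q(t_0)\quad\text{for some }t_1\in[t_0+\varepsilon^2,t_0+2\varepsilon^2].$$
*If instead of $f=0$ we have $\int\|f\|_q^2\,dt\le K^2$, the same holds with $c_0q^{-6}$ and $(Cq)^{2/q}$ replaced by positive constants depending on $q$.*

*Proof.* In Lemma 3, exchange the flux $-w\omega$ for the source $\omega\cdot\nabla w$. Integrate by parts the terms of $S'$ containing $\nabla\omega$ and $\nabla f$. Then
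$$|\Phi|\lesssim J+|f|,\qquad |\Psi|\lesssim J^2+J+|f|+|\nabla P|.$$
We have $\|u\|_{q(q+1)}\lesssim X_{q+1}$, by $W^{1,3}\subset L^{12}$ if $q\le3$ and by $W^{1,4}\subset L^\infty$ otherwise. Hence $\||u|J\|_q\lesssim q^2X_{q+1}^2$. Lemmas 2 and 4 give
$$X_q^{q-1}X_q'+\tfrac12\mathcal D^2\lesssim q^6(1+K^{-2}\|f\|_q^2)X_q^q+q^4X_{q+1}^{q+1}.$$
By Hölder's inequality and (2.3) with $\lambda=\varepsilon$,
$$X_{q+1}^{q+1}\le X_q\|R^{q/2}\|_{2q/(q-1)}^2\lesssim\mu_q(\varepsilon^{-2}X_q^q+q^2\mathcal D^2).$$
So, for small $c_0$ and as long as $\mu_q\le2c_0q^{-6}$,
$$(X_q^q)'+\tfrac12\mathcal D^2\le\big(\tfrac12\varepsilon^{-2}+Cq^7K^{-2}\|f\|_q^2\big)X_q^q.$$

Suppose $f=0$. Over a time $2\varepsilon^2$, $X_q$ grows by at most the factor $e^{1/q}<2$. So the inequality persists for that long, and $\int\mathcal D^2\lesssim X_q(t_0)^q$. Choose $t_1$ in the stated interval with $\varepsilon^2\mathcal D(t_1)^2\lesssim X_q(t_0)^q$. Then (2.3) with $s=6$ gives
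$$X_{3q}(t_1)^q\lesssim q^2\varepsilon^{-4/3}X_q(t_0)^q,$$
which is the claim. A force contributes only an extra Gronwall factor $e^{Cq^7}$. ∎

The next lemma removes the logarithm. It gains a power of $\varepsilon$ from diffusion along the layer.

**Lemma 8 (decay).** *Fix $q\ge6$, and let $f=0$ for $t\ge t_0$. If $\mu:=\mu_q(t_0)$ and $\varepsilon$ are small enough, depending on $q$, then $\mu_{3q}(t_1)\le\varepsilon^{1/q^2}$ for some $t_1\in[t_0,T^*)$.*

*Proof.* In this proof constants may depend on $q$. Translate time so that $t_0=0$, and put $X_*=X_q(0)$ and $\lambda=\varepsilon^{1-1/q}$. We apply (3.7) separately to $\theta$ and $\zeta$, with
$$R_1=(X_*^2+\theta^2)^{1/2},\qquad R_2=(\varepsilon^{4/q}X_*^2+|\zeta|^2)^{1/2}.$$
Write $Y_i=\|R_i\|_q$, and let $\mathcal D_i$ be the corresponding dissipations. Initially $Y_i\le2X_*$. Work on an interval $[0,t]\subset[0,\lambda^2]$ on which $Y_i\le4X_*$. There $\|J\|_q+\|u\|_\infty\lesssim X_*$.

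*Estimate of $w$.* Since $N\cdot\Delta u=\operatorname{div}(N\times\omega)$, we have $\Delta w=\operatorname{div}\zeta+h$ with $|h|\lesssim J$. Integrating along fibres, write $h=\operatorname{div}(kT)$ with $\|k\|_q\lesssim\varepsilon\|h\|_q\lesssim Y_2$. Lemma 1(b), (2.2) and (2.5) give
$$\|\nabla w\|_q\lesssim Y_2,\qquad \|w\|_\infty\lesssim\varepsilon^{1-2/q}Y_2.\tag{5.1}$$

*Estimate of $\zeta$.* Integrate by parts the term $\mathsf c\,\nabla\omega$ in $S'$. By (3.4) and Lemma 2, $\zeta$ then has flux $O(J)$ and source
$$O\big(J(|\nabla w|+|\zeta|)\big)+\Psi',\qquad \|\Psi'\|_q\lesssim X_*^2+X_*.$$
Let $s=2(q-1)/(q-2)$. By Hölder's inequality, (5.1) and (2.3),
$$\langle R_2^{q-1}J(|\nabla w|+|\zeta|)\rangle\lesssim X_*Y_2\|R_2^{q/2}\|_s^{2(q-1)/q}\lesssim\mu(\varepsilon^{-2}Y_2^q+\mathcal D_2^2).$$
For the remaining terms use $X_*\le\varepsilon^{-2/q}Y_2$. Lemma 4 gives
$$(Y_2^q)'+\mathcal D_2^2\lesssim\mu\mathcal D_2^2+(\mu+\varepsilon^{2-4/q})\varepsilon^{-2}Y_2^q.$$
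The function $R_2^{q/2}-\varepsilon X_*^{q/2}$ vanishes on the walls. So (2.2) gives $\varepsilon^{-2}Y_2^q\le2X_*^q+C\mathcal D_2^2$. For small $\mu$ and $\varepsilon$ it follows that, with some $c'>0$,
$$(Y_2^q)'+c'(\varepsilon^{-2}Y_2^q+\mathcal D_2^2)\le CX_*^q.$$
Therefore
$$Y_2^q\le\big(2^qe^{-c't/\varepsilon^2}+C\varepsilon^2\big)X_*^q,\qquad \int_0^t\mathcal D_2^2\lesssim X_*^q.$$
In particular $Y_2\le3X_*$. By (5.1) and $t\le\lambda^2$, we also get $\int_0^t\|w\|_\infty^2\lesssim\mu^2$.

*Estimate of $\theta$.* Lemmas 3(i) and 4 give
$$(Y_1^q)'+\mathcal D_1^2\lesssim(1+\|w\|_\infty^2)X_*^q.$$
The right side has integral $O((\lambda^2+\mu^2)X_*^q)$. Hence $Y_1\le3X_*$ and $\int_0^t\mathcal D_1^2\lesssim X_*^q$.

By continuity, $T^*>\lambda^2$ and all these bounds hold on $[0,\lambda^2]$. Choose $t_1$ there with $\mathcal D_1^2+\mathcal D_2^2\lesssim\lambda^{-2}X_*^q$. Apply (2.3) to $R_i^{q/2}$, with $s=6$ and this $\lambda$. Since $R\le R_1+R_2$, we get $X_{3q}(t_1)^q\lesssim\lambda^{-4/3}X_*^q$. That is,
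$$\mu_{3q}(t_1)\lesssim(\varepsilon/\lambda)^{4/(3q)}\mu=\varepsilon^{4/(3q^2)}\mu.\qquad∎$$

*Proof of Theorem B.* Apply the forced version of Lemma 7 with $q=q_0$. This gives a time, after which the force vanishes, at which $\mu_{3q_0}\le C(q_0)c$. For small $c$, Lemma 8 gives a later time at which $\mu_{9q_0}\le\varepsilon^\kappa$, where $\kappa=(3q_0)^{-2}$.

Now apply Lemma 7 repeatedly, tripling the exponent until it exceeds $p$. The product of the factors $(Cq)^{2/q}$ along this geometric sequence is bounded. So $\mu_q\lesssim\varepsilon^\kappa$ at every step, which is below $c_0p^{-6}$ as required.

At the final time, (3.5) gives $\|u\|_2+\|\omega\|_p\lesssim\varepsilon^{\kappa-2}$. This is less than $\varepsilon^{-2}p^{-31}$ for small $\varepsilon$. Theorem A, started at that time with $f=0$, gives $T^*=\infty$. ∎

## 6. Proof of Theorem C

We use the following theorem of OpenAI [O, Theorem 1.1]. A self-contained proof is given by Lei and Ren [LR].

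> For $\nu=1$ there are a force $f_*\in C_c^\infty(\mathbb R^3\times(0,\infty))$ and a smooth solution $(u_*,P_*)$ of the Navier–Stokes equations on $\mathbb R^3\times[0,1)$ with this force, such that $u_*(0)=0$, both $u_*$ and $P_*$ are supported in a fixed compact subset of $\mathbb R^3$, and $\limsup_{t\uparrow1}\|u_*(t)\|_{L^\infty}=\infty$.

As in [CCN], we rescale this solution into a small ball. The domain $\Omega$ contains a ball of radius comparable to $\varepsilon$, centred at some $x_0$. Let $\lambda=c\varepsilon$ with $c$ a small fixed constant, and set
$$(u,P,f)(x,t)=(\lambda^{-1}u_*,\lambda^{-2}P_*,\lambda^{-3}f_*)\Big(\frac{x-x_0}\lambda,\frac t{\lambda^2}\Big).$$
These fields vanish near $\partial\Omega$, so the boundary conditions hold. By uniqueness, $u$ is the strong solution starting from rest, and it blows up at time $\lambda^2$.

The force satisfies $\mathfrak f\lesssim\varepsilon^{-3}$. It is supported in a set of volume $O(\varepsilon^3)$ and in times $t<\varepsilon^2$. The stated bounds follow. ∎

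## 7. Proof of Theorem D

Constants may now depend on $v$, $Q$, $\nu_0$, $t_*$ and $U_0$. After rescaling to viscosity one, Theorem A applies with $U=U_0/\nu\le\varepsilon^{-2}p^{-31}$. So $u$ is global, and $\|J\|_p\le p^{22}U_0$ in the original variables. We compare $u$ with an exactly solenoidal extension of $v$, by the usual relative energy method.

**The extension.** The 1-form on $\Gamma$ dual to $g\,v\times n$ is closed, because $\operatorname{div}_\Gamma(gv)=0$. Pull it back by the nearest-point projection, and let $B$ be the dual vector field, so that $\operatorname{curl}B=0$. Let $a\perp N$ be determined by
$$|N|^2N\times a=-2\Pi_ND(N\times B)N,$$
and put
$$\tilde v=N\times B+\operatorname{curl}\big(\tfrac12\phi(\phi-\varepsilon)a\big),\qquad \tilde\Sigma=\Pi_N\bar\Sigma\,\Pi_N.$$
The field $\tilde v$ is solenoidal and tangent to both walls. Its second term is $O(\varepsilon)$ and has gradient $N\otimes(N\times a)+O(\varepsilon)$. Hence $\Pi_ND(\tilde v)N=O(\varepsilon)$.

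All these fields are smooth in $(x,t,\varepsilon)$ near $\Gamma\times[0,t_*]\times\{0\}$. So any differential expression in them can be evaluated on $\Gamma$ at $\varepsilon=0$, with error $O(\varepsilon)$ in $\Omega$.

There $\tilde v=v$. The tensor $D(\tilde v)$ has tangential block $D_\Gamma v$, no mixed block, and trace zero. Thus
$$D(\tilde v)=\tilde\Sigma-\overline{\operatorname{div}_\Gamma v}\;I+O(\varepsilon).\tag{7.1}$$

A field $Y$ orthogonal to $\nabla(d/\bar g)$ satisfies $Y\cdot\bar n=d\,Y\cdot\nabla\bar g/\bar g$. Hence $\operatorname{div}Y=g^{-1}\operatorname{div}_\Gamma(gY)$ on $\Gamma$. Apply this to the columns of $\tilde\Sigma$ and use (1.4). For a fixed smooth function $h$, we get
$$\partial_t\tilde v+\tilde v\cdot\nabla\tilde v-2\nu_0\operatorname{div}\tilde\Sigma+\nabla\bar Q=hN+O(\varepsilon)=\nabla(h\phi)+O(\varepsilon).\tag{7.2}$$

**The comparison.** The difference $z=u-\tilde v$ is solenoidal and tangent to the walls. Since $\tilde\Sigma N=0$, (7.1) gives
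$$\langle\operatorname{div}\tilde\Sigma\cdot z\rangle=-\langle D(\tilde v):D(z)\rangle+O(\varepsilon\|D(z)\|_2).$$
Subtract (7.2) from the equation for $u$ and test with $z$. Using $\nu_0\le\nu+|\nu-\nu_0|$, we find
$$\tfrac12(\|z\|_2^2)'+2\nu\|D(z)\|_2^2\lesssim\|z\|_2^2+\varepsilon\|z\|_2+(|\nu-\nu_0|+\varepsilon\nu)\|D(z)\|_2.$$
Young's and Gronwall's inequalities give $\|z\|_2\lesssim\eta$. Since $\tilde v=\bar v+O(\varepsilon)$, this is the first estimate.

The second follows from the Gagliardo–Nirenberg inequality of Lemma 1(c),
$$\|h\|_\infty\lesssim\|h\|_2^{1/3}(\|h\|_{12}+\|\nabla h\|_{12})^{2/3},$$
applied to $u-\bar v$, together with $\|J\|_{12}\le p^{22}U_0$. ∎
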